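\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip,natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\TS}{\textsc{TrajectorySteer}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Steering under Trajectory Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mediator sees only the terminal node of each play of an extensive-form game. It wants no-regret learners to settle on a given pure Nash equilibrium, and it wants its average payments to vanish. Zhang et al.\ showed that a simple payment rule achieves this. We give a new proof of their theorem, consisting of one deterministic inequality and one expectation. The proof also gives stronger bounds for the same rule. With $n$ players, $T$ rounds and regret $\sqrt T$, a per-round budget of $n+2$ suffices, where theirs grows as $T^{1/8}$, and average payments decay as $T^{-1/4}$ rather than $T^{-1/8}$. The original statement needs two corrections of normalization, and we show that both are necessary.
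\end{abstract}

\section{Introduction}

Learning without regret does not tell players which equilibrium to play, and they may well end up at a poor one. \citet{Zhang24} asked whether a mediator can make the choice for them, using nonnegative payments that cost nothing on average in the long run. Their central result (Theorem~5.7 of the arXiv version, whose numbering we use) says that it can, in every extensive-form game, even if it observes only the path of play.

Their payment rule is easy to describe. If nobody deviates from the target, everyone receives a small bonus $\alpha$. Otherwise, those who did not deviate receive a large amount $P$. The analysis is harder, because the target strategies need not become dominant. A deviation may be unprofitable only because others would punish it, and the learners may not yet be punishing. The original proof bounds the effect of this on the reach probability of each terminal node, carries these errors through a decomposition of each player's utility, and then solves an inequality in which the deviation probability appears on both sides.

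Our aim is to remove all of these steps. We add up the players' incentives to conform \emph{before} taking any expectation. On a single play of the game, either a lone player deviates, or some player forgoes $P$. The first case is an identity, and in the second $P$ outweighs everything else.

\subsection{Summary of our Results}

Suppose for this summary that regret is $O(\sqrt T)$, and suppress game-dependent constants in the rates.

\begin{theorem}[Informal version of Theorem~\ref{th:main} and Corollary~\ref{co:best}]
Under trajectory feedback, a per-round budget of $n+2$ suffices to steer $n$ players to any pure Nash equilibrium. The average payments and the distance to the target outcome are both $O(T^{-1/4})$.
\end{theorem}

Table~\ref{tab} compares this with the original bounds. The common exponent $1/4$ is optimal (Proposition~\ref{pr:lower}). The budget is optimal up to a constant factor, since Theorem~5.5 of \citet{Zhang24} gives, for each $P$, a game with $O(P)$ players in which budget $P$ is insufficient.

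\begin{table}[ht]
\centering
\caption{Guarantees for the same payment rule under two choices of hyperparameters.}\label{tab}
\begin{tabular}{l|ccc}
 & Per-round budget & Average payments & Directness gap\\\toprule
\citet{Zhang24} & $T^{1/8}$ & $T^{-1/8}$ & $T^{-1/4}$\\
Corollary~\ref{co:best} & $n+2$ & $T^{-1/4}$ & $T^{-1/4}$\\\bottomrule
\end{tabular}
\end{table}

Theorem~\ref{th:main} also covers the original hyperparameters, and so yields the original theorem (Corollary~\ref{co:original}). One caveat is needed. Read literally, that theorem is false: it omits a factor of $n$, and its formula for the directness gap omits the chance probabilities. We prove it with these two points repaired, which changes none of its rates. Appendix~\ref{app} shows that neither repair can be avoided.

\subsection{Related Work}

\paragraph{Steering with payments}
The model and the payment rule are due to \citet{Zhang24}, who build on the $k$-implementation of \citet{Monderer04}. Their proof, in their Appendix~B.2, already uses the idea that a player who deviates after someone else forfeits $P$. What we add is the pointwise inequality of Lemma~\ref{le:main} and the bounds that follow from it. We use none of their results in our proofs.

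\paragraph{Steering with unknown utilities}
\citet{Zhang26} steer in normal-form games whose utilities the mediator must learn. \citet{Yorulmaz26} do so in extensive-form games under trajectory feedback, computing the target online and assuming no regret within each context supplied by the mediator. They obtain directness gap $\tilde O(T^{-1/4})$ and average payments $\tilde O(T^{-1/8})$. Their problem is different from ours, and our comparison is with their stated guarantees rather than their proofs.

\paragraph{Origins of the technique}
Summing the gains from unilateral switches to a fixed profile, bounding the sum at every pure profile, and then averaging over no-regret play is the pattern of smoothness arguments \citep{Roughgarden15}. Arguing from the first player to deviate is familiar from implementation theory \citep{Abreu92}. Drawing all chance moves in advance is a standard coupling.

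\section{Preliminaries}

We consider a finite extensive-form game with players $1,\dots,n$, terminal nodes $Z$, and utilities $u_i:Z\to[0,1]$. A \emph{pure strategy} $s_i$ selects an action at each information set of player $i$, and a \emph{mixed strategy} $x_i$ is a distribution over pure strategies. A profile $x$ induces a distribution $\pi_x$ on $Z$. For $f:Z\to\mathbb R$, we write $f(x)$ for the expectation of $f$ under $\pi_x$.

The \emph{target} $d$ is a pure Nash equilibrium: $u_i(d)\ge u_i(x_i,d_{-i})$ for all $i$ and $x_i$. Player $i$ \emph{deviates at} $z\in Z$ if, somewhere on the path to $z$, it takes an action other than the one prescribed by $d_i$. A terminal node at which nobody deviates is \emph{direct}.

Let $m$ be the largest number of distinct players who have a choice (a node with at least two actions) on a single path. Then $m\le n$. Also $m<|Z|$, since each such node has a branch leaving the path.

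\section{The Steering Problem}

\begin{definition}[Trajectory-feedback steering; \citealp{Zhang24}]
In each round $t=1,\dots,T$, the mediator chooses payment functions $q_i^{(t)}:Z\to[0,P]$, and the players then choose a mixed profile $x^{(t)}$. With $v_i^{(t)}:=u_i+q_i^{(t)}$, every player satisfies the regret bound
\begin{equation}\label{eq:regret}
\max_{x_i}\ \frac1T\sum_{t=1}^T\Big[v_i^{(t)}(x_i,x_{-i}^{(t)})-v_i^{(t)}(x^{(t)})\Big]\le (P+1)\,\eps,
\qquad \eps:=\frac{R(T)}{T},
\end{equation}
where $0<R(T)=o(T)$ is known to the mediator. Let $\bar\pi:=\frac1T\sum_t\pi_{x^{(t)}}$. The mediator wants two quantities to vanish as $T\to\infty$:
\[
\text{the \emph{average payments} }\ \max_i\frac1T\sum_{t=1}^T q_i^{(t)}(x^{(t)}),
\qquad
\text{and the \emph{directness gap} }\ \|\bar\pi-\pi_d\|_1 .
\]
\end{definition}

This gap compares outcome distributions, which is how \citet{Zhang24} describe it in words and what their proof of Theorem~5.7 estimates. Their displayed formula instead gives the \emph{unweighted gap} $\sum_z|\bar\pi(z)-\pi_d(z)|/c(z)$, where $c(z)$ is the product of the chance probabilities on the path to $z$, assumed positive. The unweighted gap is at most $1/\min_z c(z)$ times the directness gap, so every rate below holds for it as well.

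No mediator can make both quantities smaller than order $\sqrt\eps$.

\begin{proposition}\label{pr:lower}
There is a one-player game in which, for every mediator and every $\eps\le1$, some play satisfying \eqref{eq:regret} makes the average payments plus the directness gap at least $\sqrt\eps$.
\end{proposition}

\begin{proof}
The player has two actions, both of utility $0$. In a given round, let $a$ be the payment for the target action minus the payment for the other. The player deviates with probability $1$ if $a\le0$, with probability $\sqrt\eps$ if $0<a\le\sqrt\eps$, and never if $a>\sqrt\eps$. This loses at most $\eps$ per round against a best response. In every round, either the payment or the deviation probability is at least $\sqrt\eps$.
\end{proof}

\section{Steering in Extensive-Form Games}

\subsection{Upper bound}

\begin{definition}[\TS; \citealp{Zhang24}]
Given hyperparameters $\alpha$ and $P$, use in every round the payments
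\[
q_i(z):=\begin{cases}
0 & \text{if $i$ deviates at $z$,}\\
\alpha & \text{if nobody deviates at $z$,}\\
P & \text{otherwise.}
\end{cases}
\]
We write $v_i:=u_i+q_i$.
\end{definition}

\begin{theorem}\label{th:main}
Run \TS{} with $0<\alpha\le1$ and $P\ge m+2$. Then the probability $\Delta$ under $\bar\pi$ that somebody deviates satisfies
\[
\Delta\le\frac{n(P+1)\,\eps}{\alpha}.
\]
The directness gap is at most $2\Delta$, and the average payments are at most $\alpha+P\Delta$.
\end{theorem}

The proof rests on an inequality about a single play of the game. Fix an action at every chance node, and call this list $\omega$. Each pure profile $s$ then leads to one terminal node $z(s)$, and $z(d)$ is the only direct node that can be reached. Define
\[
g_i:=v_i\big(z(d_i,s_{-i})\big)-v_i\big(z(s)\big),
\qquad
b_i:=u_i\big(z(d)\big)-u_i\big(z(s_i,d_{-i})\big).
\]
Both measure what player $i$ gains by switching from $s_i$ to $d_i$. The first is taken against the actual opponents and includes payments, so regret bounds its mean from above. The second is taken against the target opponents and excludes payments, so equilibrium bounds its mean from below.

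\begin{lemma}\label{le:main}
If $0<\alpha\le1$ and $P\ge m+2$, then for every $\omega$ and every pure profile $s$,
\[
\sum_j g_j\ \ge\ \sum_j b_j+\alpha\cdot\mathbf 1\{z(s)\ne z(d)\}.
\]
\end{lemma}

\begin{proof}
If $z(s)=z(d)$, then $s$ and $d$ agree along this path and every term is zero. Otherwise, let $i$ be the first player to deviate on the path to $z(s)$, and consider what happens when one player switches to its target strategy.
\begin{itemize}
\item If $j$ does not deviate at $z(s)$, its switch changes nothing, so $g_j=0$.
\item If $j\ne i$ deviates at $z(s)$, its switch leaves the earlier deviation of $i$ in place. Its payment rises from $0$ to $P$, so $g_j\ge P-1$.
\item If $i$ switches, its payment rises from $0$ to $\alpha$ when $z(d_i,s_{-i})=z(d)$, and to $P$ otherwise. Accordingly, $g_i\ge\alpha-1$ or $g_i\ge P-1$.
\end{itemize}

\emph{Case 1: some player's payment rises to $P$.} That player has $g_j\ge P-1$. Only $g_i$ can be negative, so $\sum_j g_j\ge(P-1)+(\alpha-1)\ge m+\alpha$. On the other side, $\sum_j b_j\le m$, because $b_j\le1$, and $b_j=0$ unless $j$ has a choice on the path to $z(d)$.

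\emph{Case 2: no player's payment rises to $P$.} By the second and third items, $i$ is the only player who deviates at $z(s)$, and its switch restores the target outcome:
\[
z(s)=z(s_i,d_{-i}),\qquad z(d_i,s_{-i})=z(d).
\]
Hence $g_i=b_i+\alpha$. For $j\ne i$, the second identity shows that $s_j$ agrees with $d_j$ along the path to $z(d)$, so $b_j=0=g_j$. The claim holds with equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Draw a uniformly random round $t$, then $s\sim x^{(t)}$, and, independently, $\omega$ according to the chance probabilities. Then $z(s)\sim\bar\pi$ and $z(d)\sim\pi_d$, and these two nodes differ with probability $\Delta$. The regret bound \eqref{eq:regret} gives $\E g_j\le(P+1)\eps$. Since $d$ is an equilibrium and $s$ is independent of $\omega$, we have $\E b_j\ge0$. Taking expectations in Lemma~\ref{le:main} gives
\[
n(P+1)\,\eps\ \ge\ \alpha\Delta .
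\]
The coupling of $z(s)$ and $z(d)$ gives $\|\bar\pi-\pi_d\|_1\le2\Delta$. Finally, a player is paid $\alpha$ at direct nodes and at most $P$ elsewhere.
\end{proof}

\subsection{Setting the hyperparameters}

We first recover Theorem~5.7 of \citet{Zhang24}. It uses the hyperparameters below and asserts average payments at most $8|Z|^{1/2}\eps^{1/4}$ and directness gap at most $2\eps^{1/2}$. We call these the \emph{original bounds}.

\begin{corollary}\label{co:original}
Let $\alpha=4|Z|^{1/2}\eps^{1/4}$ and $P=2|Z|^{1/2}\eps^{-1/4}$, and suppose that $\alpha\le1$.
\begin{enumerate}
\item[(a)] The average payments are at most $(4+2n)|Z|^{1/2}\eps^{1/4}$, and the directness gap is at most $2n\eps^{1/2}$.
\item[(b)] If $\eps$ is read throughout as $nR(T)/T$, the average regret summed over players, then the original bounds hold with their stated constants.
\item[(c)] If we keep $\eps=R(T)/T$ and lower $P$ to $m+2$, then in each fixed game the original bounds hold for all large $T$, even for the unweighted gap.
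\end{enumerate}
\end{corollary}

\begin{proof}
In (a) and (b), we have $P=8|Z|/\alpha\ge m+2$ and $(P+1)/\alpha\le2P/\alpha=\eps^{-1/2}$. Theorem~\ref{th:main} therefore gives $\Delta\le(nR(T)/T)\,\eps^{-1/2}$. This equals $n\eps^{1/2}$ in (a) and $\eps^{1/2}$ in (b); substitute it into $\alpha+P\Delta$ and $2\Delta$. In (c), the theorem gives $\Delta=O(\eps^{3/4})$. So the payments are at most $\alpha+O(\eps^{3/4})$, and both gaps are $O(\eps^{3/4})$.
\end{proof}

Theorem~\ref{th:main} gives no reason to let $P$ grow with $T$. Holding it fixed improves the payments.

\begin{corollary}\label{co:best}
Let $P=m+2\le n+2$ and $\alpha=\sqrt{nP(P+1)\eps}$, and suppose that $\alpha\le1$. Then the average payments are at most $2(m+3)\sqrt{n\eps}$, and the directness gap is at most $3\sqrt{n\eps}$.
\end{corollary}

\begin{proof}
Theorem~\ref{th:main} gives $\Delta\le\alpha/P$. The payments are thus at most $2\alpha\le2(P+1)\sqrt{n\eps}$, and the gap is at most $2\sqrt{(1+1/P)n\eps}\le3\sqrt{n\eps}$.
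\end{proof}

\citet[Section~6.2]{Zhang24} express mixed, correlated and Bayes-correlated equilibria as pure Nash equilibria of a game augmented with advice. Our bounds apply to that game like any other, so they carry over to those targets when the mediator may give advice.

\section{Conclusions and Future Research}

Steering under trajectory feedback follows from one inequality about a single play of the game. Since that inequality has no error terms, the per-round budget need not depend on the horizon, and the rate matches the one known under full feedback. Two questions remain. Can the same inequality reduce the $\tilde O(T^{-1/8})$ payments of \citet{Yorulmaz26}, where the target is learned and changes over time? And what is the best dependence of the average payments on $n$ and $m$, over all payment rules?

\appendix

\section{Details on the Two Corrections}\label{app}

The examples below are not needed for the upper bound. They show that the original statement cannot be proved as printed. In both, all utilities are $0$, so every profile is an equilibrium.

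\paragraph{The factor of $n$}
Chance selects one of the $n$ players uniformly. That player chooses between its target action and one other, and the game ends. Suppose that in every round each player deviates with probability
\[
\delta:=\frac{n(P+1)\eps}{\alpha},
\]
where $\eps$ is small enough that $\delta\le1$. A player's action affects its payment only when it is selected, so its average regret is exactly $\alpha\delta/n=(P+1)\eps$, as \eqref{eq:regret} allows. Here $\Delta=\delta$, so the bound on $\Delta$ in Theorem~\ref{th:main} is attained.

With the original hyperparameters, $n\eps^{1/2}/2<\delta\le n\eps^{1/2}$. The directness gap is then $2\delta>n\eps^{1/2}$, and each player's average payment is at least
\[
\frac{n-1}{n}\,P\delta>(n-1)|Z|^{1/2}\eps^{1/4}.
\]
For $n\ge9$, both original bounds fail for all large $T$. In the original proof, the factor is lost in the step that sums the per-player inequalities.

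\paragraph{The chance probabilities}
There is one player. With probability $\rho\le\eps$, chance lets it choose between its target action and one other; otherwise the game ends at once. If the player always deviates, its average regret is $\rho\alpha\le(P+1)\eps$, but the unweighted gap is $2$. Since $|Z|=3$ for every $\rho$, no vanishing bound on the unweighted gap can depend on $n$, $|Z|$ and $\eps$ alone.

\end{document}
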